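\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pol}{\mathcal{P}}

\begin{document}
\title[Hecke-Bochner identity and Poisson transforms]{Hecke-Bochner identity and Poisson transforms for arbitrary Gelfand pairs on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any compact connected subgroup of $U(n)$ for which $(K,\Hn)$ is a Gelfand pair. We show that the Hecke-Bochner identity, obtained by Samanta for polar actions, holds without that hypothesis and extends to all complex eigenvalues. The matrix to be inverted in this identity depends polynomially on the spectral parameter, and we factor its determinant into explicit linear factors. This decides which joint eigenspaces with non-trivial central character are irreducible. We then prove that every joint eigenfunction of the invariant differential operators, with no restriction on its eigenvalue, growth or $K$-types, is the Poisson transform of a unique entire functional on a principal orbit. For eigenfunctions of Gaussian growth with non-trivial central character we give a second representation, with an explicit kernel.
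\end{abstract}
\maketitle

\section{Introduction}

We study two problems attached to a Gelfand pair $(K,\Hn)$ on the Heisenberg group. One is to compute the Weyl transform of a function of a given $K$-type. The other is to describe the joint eigenfunctions of $\mathcal{L}_K(\mathfrak{h}_n)$, the algebra of left invariant differential operators on $\Hn$ that commute with $K$.

On $\R^n$ the answers are the classical Hecke-Bochner identity (\cite{SW}, Chapter IV) and the theorem of Hashizume et al.\ \cite{HKMO}, which writes eigenfunctions of the Laplacian as superpositions of plane waves. On a Riemannian symmetric space, the $K$-finite eigenfunctions and the irreducibility of the eigenspaces are governed by a determinant computed by Kostant \cite{Ko} (see Helgason \cite{H}). Arbitrary eigenfunctions were described by Kashiwara et al.\ \cite{KKMOOT}, and those of moderate growth by Oshima and Sekiguchi \cite{OS}.

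For $K=U(n)$, the Hecke-Bochner identity on $\Hn$ is due to Geller \cite{G} (see \cite{La} for a recent variant), and a Poisson transform was introduced by Thangavelu \cite{T}. For other groups the best results known to us are those of Samanta \cite{Sa}. He proves the identity (\cite{Sa}, Theorem 7.4) assuming that
\begin{itemize}
\item[(i)] the action of $K$ on $\C^n$ is polar.
\end{itemize}
He describes the joint eigenfunctions $e^{i\lambda t}f(z)$ (\cite{Sa}, Sections 8--10) assuming also that
\begin{itemize}
\item[(ii)] $\lambda$ is real and non-zero;
\item[(iii)] each $K$-isotypic component of $f$ lies in some $e^{(|\lambda|-\epsilon)|z|^2}L^p(\C^n)$, which confines the eigenvalue to a discrete set;
\item[(iv)] $f$ is $K$-finite or square integrable, or $K$ has the same invariants as a product of unitary groups.
\end{itemize}

In this paper all four assumptions are removed. We prove the Hecke-Bochner identity for every connected $K$ and every complex eigenvalue (Theorem \textbf{\ref{HB}}). Its coefficients involve a Gram matrix $A^\delta$, which is evaluated in \cite{Sa} only for products of unitary groups. We find its rank and factor its determinant in general (Theorem \textbf{\ref{det}}). For $\lambda\ne0$ this gives a necessary and sufficient condition for an eigenspace to be irreducible (Theorem \textbf{\ref{irr}}). Next we show that, for all $\lambda\in\C$ and all eigenvalues, every joint eigenfunction is the Poisson transform of a unique entire functional (Theorem \textbf{\ref{all}}). The kernel in that theorem is defined by an extremal property, and we do not have a closed formula for it. For $\lambda\neq0$ we construct a second, explicit kernel, which represents all eigenfunctions that are $O(e^{C|z|^2})$ for some $C$ (Theorem \textbf{\ref{explicit}}).

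The place of polar coordinates is taken by Knop's theory of multiplicity free spaces \cite{Kn1,Kn2,Kn3}. With his freeness theorem the identity itself has a short proof; most of the work lies in the determinant and in the estimates for the Poisson transforms. The determinant is found, as in the work of Shapovalov \cite{Sh} on Verma modules, by comparing known zeros with the leading term. No case by case analysis is needed.

The paper is organized as follows. Section 2 contains the invariant theory, and Section 3 the facts we need about $\Hn$. In Section 4 we estimate the Taylor series of eigenfunctions. Section 5 proves the Hecke-Bochner identity and the determinant formula. Section 6 treats $K$-finite eigenfunctions, and Section 7 the two integral representations.

\section{Multiplicity free actions and $K$-harmonic polynomials}

Throughout, $K\subset U(n)$ is compact and connected, $(K,\Hn)$ is a Gelfand pair, and $\N=\{0,1,\dots\}$. Let $B$ be a Borel subgroup of $K_\C$. Let $V$ be a copy of $\C^n$, with coordinate $w$, on which $k\in K$ acts by $\bar k$. The space $\Pol$ of holomorphic polynomials on $V$ is multiplicity free (see \cite{BJR}). We recall its structure from \cite{HU,Kn1}. There are irreducible homogeneous polynomials $h_1,\dots,h_r$ such that
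\[
\Pol=\bigoplus_{\alpha\in\N^r}V_\alpha ,
\]
where $V_\alpha$ is irreducible with highest weight vector $h^\alpha=\prod h_j^{\alpha_j}$. The set $V^\circ=\{h_1\cdots h_r\neq0\}$ is a single $B$-orbit.

Let $X\cong\C^{2n}$ be the complexification of the real vector space $\C^n$. On $X$ we treat $z$ and $\bar z$ as independent coordinates, and $|x|$ denotes the Hermitian norm. Let $S=\C[z,\bar z]$, with homogeneous parts $S_m$. For $p\in S$, let $\bar p$ be the polynomial conjugate to $p$ on $\C^n$. The algebra $I=S^K$ is freely generated by real valued polynomials $\gamma_1,\dots,\gamma_r$ of bidegrees $(d_j,d_j)$. Put $\gamma=(\gamma_1,\dots,\gamma_r):X\to\C^r$ and $J=\sum S\gamma_j$. The space $H$ of $K$-harmonic polynomials is the joint kernel of the operators $\gamma_j(\partial_{\bar z},\partial_z)$. It is a bigraded complement of $J$.

\begin{thm}\label{free}
\textup{(Knop \cite{Kn3})} $S$ is a free $I$-module. Equivalently, multiplication $H\otimes I\to S$ is bijective.
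\end{thm}

In particular $\gamma$ is flat, hence open. Let $M$ be a principal isotropy group of $K$ in $\C^n$. We use the following consequences of the slice theorem (Luna \cite{Lu}; Schwarz \cite{Sc}, Section 5). Over a dense Zariski open set $\Omega\subset\C^r$, each fibre of $\gamma$ is reduced and is a single orbit isomorphic to $K_\C/M_\C$. A point of $\C^n$ is principal exactly when it lies over $\Omega$. The complement of $\Omega$ is a finite union of closed sets $\gamma(X^L)$, with $L$ a closed subgroup of $K$.

For $\delta\in\widehat K$ put $d(\delta)=\dim V_\delta$ and $l(\delta)=\dim V_\delta^M$, and let $\widehat K_M=\{\delta:l(\delta)>0\}$. A \emph{covariant} is a polynomial map $p:X\to V_\delta$ with $p(kx)=\delta(k)p(x)$. By Theorem \textbf{\ref{free}}, $H$ restricts bijectively onto the regular functions on any reduced fibre of $\gamma$. By Frobenius reciprocity the harmonic covariants therefore form a space of dimension $l(\delta)$. Let $P^\delta$ be a $d(\delta)\times l(\delta)$ matrix whose columns are a bihomogeneous basis of this space. The entries of all the $P^\delta$ form a basis of $H$. When $\delta$ and its contragredient $\check\delta$ occur together, we use $\overline{P^\delta}$ for $P^{\check\delta}$.

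If $\gamma(x)\in\Omega$, the columns of $P^\delta(x)$ are a basis of the vectors fixed by the reductive stabilizer of $x$. Hence the invariant matrix
\[
\Upsilon_\delta=(\overline{P^\delta})^tP^\delta
\]
is invertible over $\Omega$.

\begin{lem}\label{reduced}
Let $Z\subset\C^r\setminus\Omega$ be an irreducible hypersurface. Then $Z\cap\gamma(\C^n)$ is Zariski dense in $Z$, and the fibre of $\gamma$ over a generic point of $Z$ is reduced.
\end{lem}

\begin{proof}
We have $Z=\gamma(X^L)$ for some $L\subset K$, and $(\C^n)^L$ is Zariski dense in $X^L$. This proves the first claim, and shows that $Z$ is defined by a real valued irreducible element $p$ of $I$. Since $K$ is connected, a prime factor $q$ of $p$ in $S$ transforms by a character. If this character is trivial, $p$ is a constant multiple of $q$. Otherwise $\bar q$ is a different prime factor and $q\bar q\in I$, so $p$ is a constant multiple of $q\bar q$. Thus the scheme $\gamma^{-1}(Z)$ is reduced. In characteristic zero, so are its generic fibres over $Z$.
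\end{proof}

Let $|\delta|$ be the length of the highest weight of $\delta$, and let $N_\delta$ be the largest degree of a column of $P^\delta$.

\begin{lem}\label{degrees}
There is $C$ such that, for all $\delta$, each column of $P^\delta$ has degree between $|\delta|/C$ and $C|\delta|$.
\end{lem}

\begin{proof}
The lower bound is clear. The highest weight vectors of $S$ span a finitely generated algebra. Take homogeneous generators $g_1,\dots,g_t$ which are weight vectors, and let $\chi(a)$ be the weight of $g^a$. It is enough to show that $|a|\le C|\chi(a)|$ whenever $g^a\notin J$. Note that $g^b\in J$ if $b\ne0$ and $\chi(b)=0$.

If the bound fails, there is a sequence of such $a$ with $|a|\to\infty$ for which $a/|a|$ tends to a non-zero point of the rational cone $\{b\ge0:\chi(b)=0\}$. This cone has a non-zero integer point $b$ whose support lies in that of the limit. Eventually $a\ge b$, so $g^a\in J$, a contradiction.
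\end{proof}

\begin{lem}\label{smooth}
If $h_i(w)=0$ and $h_j(w)\ne0$ for all $j\ne i$, then $dh_i(w)\ne0$.
\end{lem}

\begin{proof}
We use induction on $\dim V$, over all multiplicity free modules of connected reductive groups. The claim is clear if $h_i$ is linear. Otherwise some other $h_j$, say $h_1$, is linear. Let $LP_u$ be the Levi decomposition of the stabilizer of $\C h_1$. The local structure theorem \cite{BLV} gives an $L$-submodule $\C v\oplus V'$ of $V$, with $h_1(v)=1$ and $h_1(V')=0$, such that $(u,t,v')\mapsto u(tv+v')$ is an isomorphism
\[
P_u\times\C^*\times V'\longrightarrow\{h_1\ne0\}.
\]
As $B\cap L$ has an open orbit in $\C v\oplus V'$, this module is multiplicity free. Its highest weight vectors are therefore the products $t^ah'$, with $h'$ a highest weight vector on $V'$. Comparing the $B$-stable prime divisors on the two sides, we get $h_j=t^{a_j}h_j'$ for $j\geq2$, where $h'_2,\dots,h'_r$ are all the irreducible highest weight vectors on $V'$. Now apply the induction hypothesis to $V'$.
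\end{proof}

\section{Heisenberg group: invariant operators and Weyl transform}

We take $\Hn=\C^n\times\R$ with $(z,t)(z',t')=(z+z',t+t'+2\,\mathrm{Im}(z\cdot\bar z'))$. Every joint eigenfunction of $\mathcal{L}_K(\mathfrak{h}_n)$ has the form $e^{i\lambda t}f(z)$ with $\lambda\in\C$. The left invariant vector fields act on $f$ through
\[
L_j=\partial_{\bar z_j}+\lambda z_j,\qquad L_j^+=-\partial_{z_j}+\lambda\bar z_j,\qquad [L_j,L_k^+]=2\lambda\delta_{jk}.
\]
Define the $K$-equivariant map $\W$ on $S$ by $\W(z^a\bar z^b)=(L^+)^bL^a$. Then $\W(p)\W(q)=\W(p\star q)$, where
\begin{equation}\label{star}
p\star q=\sum_{a\in\N^n}\frac{(2\lambda)^{|a|}}{a!}\,\partial_z^ap\;\partial_{\bar z}^aq .
\end{equation}
The algebra $\mathcal{L}_K(\mathfrak{h}_n)$ acts through $(I,\star)$, which is commutative and freely generated by the $\gamma_j$. We identify a character $\mu$ of $(I,\star)$ with the point $(\mu(\gamma_j))_j$ of $\C^r$, and put
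\[
E_{\lambda,\mu}=\{f\in C^\infty(\C^n):\W(p)f=\mu(p)f\text{ for all }p\in I\}.
\]
The group $K\ltimes\Hn$ acts on this space by left translation of $e^{i\lambda t}f$.

Let $J_\mu=\sum_jS\star(\gamma_j-\mu(\gamma_j))$, and let $\Sigma$ be any graded complement of $J$, for instance $H$. By Theorem \textbf{\ref{free}} and induction on the degree, $\star$ gives degree preserving bijections $\Sigma\otimes I\to S$ and $I\otimes\Sigma\to S$. Hence
\begin{equation}\label{split}
S_{\le N}=\Sigma_{\le N}\oplus(J_\mu\cap S_{\le N}),
\end{equation}
and the leading forms of the elements of $J_\mu$ span $J$. For smooth $f$ put $\tilde f=e^{\lambda z\cdot\bar z}f$ and
\begin{equation}\label{ell}
\ell_f(p)=(\W(p)f)(0)=p(\partial_{\bar z},-\partial_z)\tilde f(0).
\end{equation}
A real analytic $f$ is determined by $\ell_f$, and it lies in $E_{\lambda,\mu}$ exactly when $\ell_f(J_\mu)=0$.

Eigenfunctions extend holomorphically to $X$ (Lemma \textbf{\ref{entire}}). So the dilation $x\mapsto\sqrt{2\lambda}\,x$ reduces any complex $\lambda\neq0$ to $\lambda=\frac12$. \emph{For the rest of this section, and whenever a parameter $s$ or $\alpha$ appears, we take $\lambda=\frac12$.} The Fock space is the completion of $\Pol$ in which the $w^a/\sqrt{a!}$ are orthonormal. The Fock representation and the Weyl transform are
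\[
\Pi(z)\varphi(w)=e^{-z\cdot w-|z|^2/2}\varphi(w+\bar z),\qquad \mathcal{G}(F)=\int_{\C^n}F(z)\Pi(z)\,dz .
\]
Here $L_j$ is represented by $\partial/\partial w_j$ and $L_j^+$ by $w_j$. We write $\W(p)$ also for the resulting differential operator on $V$. Its adjoint is $\W(\bar p)$. For $s\in\C^r$ and $p\in I$, the function $h^{-s}\W(p)h^s$ on $V^\circ$ is $B$-invariant, hence a constant $\mu_s(p)$. Thus $(I,\star)$ acts on $V_\alpha$ by $\mu_\alpha$, and these characters are distinct \cite{BJR}.

\begin{thm}\label{HC}
\textup{(Knop \cite{Kn1}, Theorem 4.8; \cite{Kn2}, Theorems 2.1, 2.2)} There are $\rho\in\R^r$ and a finite linear group $W$ acting on $\C^r$ such that $p\mapsto(x\mapsto\mu_{x-\rho}(p))$ is an isomorphism of $(I,\star)$ onto $\C[x]^W$. It takes the order of $\W(p)$ to the degree, and transposition of differential operators to the substitution $x\mapsto-x$.
\end{thm}

We need that $\rho_i>0$ for all $i$. By the local structure theorem, a basis of the nilradical of the stabilizer of $V^\circ$, together with $r$ suitable elements of a Cartan subalgebra, gives a frame of $n$ vector fields on $V^\circ$. The definition of $\rho$ in \cite{Kn2} says that their determinant has the weight of $h^{2\rho}$, so it is a multiple of $h^{2\rho}$. The fields are tangent to $\{h_i=0\}$, so $2\rho_i\ge1$.

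Every character of $(I,\star)$ is some $\mu_s$, and we write $E_s=E_{1/2,\mu_s}$. For $w\in V^\circ$ define
\[
y(s,w)=(d\log h^s(w),\,w)\in X,\qquad \tilde\gamma(s)=\gamma(y(s,w)).
\]
We have $b\cdot y(s,w)=y(s,bw)$ for $b\in B$, so $\tilde\gamma$ does not depend on $w$. If $p\in I$ has bidegree $(d,d)$, the part of $\mu_s(p)$ of degree $d$ in $s$ is $p(y(s,w))$. Hence $\tilde\gamma$ is the quotient map of $\C^r$ by $W$.

\section{Taylor series of eigenfunctions}

In this section $\lambda$ and $\mu$ are arbitrary. For a polynomial $p$ with homogeneous parts $p_m$, let $|p|$ be the sum of the absolute values of its coefficients, and let $|p|_T=\sum T^m|p_m|$. In degree at most $N$, the norm $|p|$ and the $L^2$ or supremum norm on any fixed real or complex ball agree up to factors $C^{N+1}$. We say that $f$ has \emph{Gaussian growth} if $|f(z)|\le Ce^{C|z|^2}$ for some $C$.

\begin{lem}\label{entire}
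Every $f\in E_{\lambda,\mu}$ extends to an entire function on $X$. There is $C=C(\lambda,\mu)$ such that, for $R\ge1$,
\[
\sup_{x\in X,\ |x|\le R}|f(x)|\le e^{CR^2}\sup_{z\in\C^n,\ |z|\le CR}|f(z)|.
\]
\end{lem}

\begin{proof}
With $\nu=\mu(z\cdot\bar z)$ we have $(-\partial_z\cdot\partial_{\bar z}+2\lambda\bar z\cdot\partial_{\bar z})\tilde f=\nu\tilde f$. This equation is elliptic and $U(n)$-invariant. Solving it by power series, we see that the $U(n)$-isotypic components of $\tilde f$ are $P_{pq}(z)u_{pq}(z\cdot\bar z)$. Here $P_{pq}$ is a solid harmonic of bidegree $(p,q)$, and $u_{pq}(t)=\sum c_jt^j$ with
\begin{equation}\label{rec}
c_0=1,\qquad (j+1)(j+n+p+q)c_{j+1}=(2\lambda(q+j)-\nu)c_j .
\end{equation}
Thus $|u_{pq}(t)|\le e^{(2|\lambda|+|\nu|)|t|}$. Apply the two constants theorem in the disc $|t|<5R^2$ slit along $[R^2,4R^2]$. As $u_{pq}(0)=1$, the maximum of $|u_{pq}|$ on the slit is at least $e^{-CR^2}$, uniformly in $p,q$. Orthogonality on the sphere where this maximum is attained gives
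\[
|P_{pq}|\le (C/R)^{p+q}e^{CR^2}\sup_{|z|\le2R}|f(z)|.
\]
Summing over $p,q$ on a complex ball of radius $R/C'$ proves the lemma.
\end{proof}

Fix a homogeneous monic Gr\"obner basis $g_1,\dots,g_t$ of $J$. From now on $\Sigma$ is the span of the standard monomials, and $\kappa_\mu:S\to\Sigma$ is the projection along $J_\mu$. By the decomposition $S=\Sigma\star I$, the element $\kappa_\mu p$ is a polynomial in $\lambda$ and the $\mu(\gamma_j)$. If these have weights $1$ and $d_j$, its weight is at most $\frac12\deg p$. Put $|\mu|=\max_j|\mu(\gamma_j)|^{1/d_j}$. The next lemma adapts the weighted norm proof of the Grauert-Hironaka division theorem.

\begin{lem}\label{division}
There is $C_0$, independent of $\lambda$ and $\mu$, such that $|\kappa_\mu p|_T\le C_0^N|p|_T$ whenever $N\ge1$, $p\in S_{\le N}$, $T>0$ and $T^2\ge C_0(|\lambda|N+|\mu|)$.
\end{lem}

\begin{proof}
On a finite set of monomials, the monomial order is induced by a weight vector. So there is $\tau\in\R_{>0}^{2n}$ such that, in the norm $\|\sum c_ax^a\|=\sum|c_a|\tau^aT^{|a|}$, the tail of each $g_k$ has at most a quarter of the norm of its leading monomial. Write $g_k=\sum_jq_{kj}\gamma_j$ with homogeneous $q_{kj}$, and put $G_k=\sum_jq_{kj}\star(\gamma_j-\mu(\gamma_j))$.

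A non-standard monomial $x^a$ with $|a|\le N$ is $x^b$ times the leading monomial of some $g_k$. By (\ref{star}), $x^b\star G_k-x^bg_k$ has a bounded number of terms. Each has degree $|a|-2i$ for some $i\ge1$, coefficient $O((|\lambda|N+|\mu|)^i)$, and exponent at bounded distance from $a$. For large $C_0$ it follows that
\[
\|x^a-x^b\star G_k\|\le\tfrac12\|x^a\| .
\]
Consider the linear map which fixes the standard monomials and sends each other $x^a$ to $x^a-x^b\star G_k$. It is the identity modulo $J_\mu$, has norm at most one, and halves the norm of the non-standard part. So its powers converge to $\kappa_\mu$, and $\|\kappa_\mu p\|\le\|p\|$. Removing the weights $\tau^a$ costs a factor $C^N$.
\end{proof}

\begin{lem}\label{extension}
Let $\ell$ be a linear functional on $S_{\le N}$ which vanishes on $J_\mu\cap S_{\le N}$ and satisfies $|\ell(p)|\le k!\,|p|$ on each $S_k$. Then there is $f\in E_{\lambda,\mu}$ with $\ell_f=\ell$ on $S_{\le N}$ and
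\[
|f(x)|\le(CR)^Ne^{CR^2}\qquad(|x|\le R,\ R\ge1).
\]
The constant $C$ is locally uniform in $(\lambda,\mu)$.
\end{lem}

\begin{proof}
Extend $\ell$ to $S$ by $\ell(p)=\sum_{k\le N}\ell((\kappa_\mu p)_k)$. The extension vanishes on $J_\mu$. For $p\in S_m$ with $m\geq1$, Lemma \textbf{\ref{division}} with $T=C\sqrt m$ gives
\[
|\ell(p)|\le C^m|p|\sum_{k\le\min(m,N)}k!\,m^{(m-k)/2}.
\]
Define a formal series $\tilde f$ by (\ref{ell}). Since $k!/m!\le e^mm^{k-m}$, its term of degree $m$ is at most $(CR)^m\sum_km^{-(m-k)/2}$ on $|x|\le R$. The whole series is thus dominated by $\sum_{k\le N}(CR)^k\sum_{j\geq0}(CR)^j/\sqrt{j!}$.
\end{proof}

\begin{prop}\label{theta}
For each $\delta\in\widehat K_M$ there is a unique $l(\delta)\times d(\delta)$ matrix $\Theta^\delta_{\lambda,\mu}$ over $E_{\lambda,\mu}$ with the following property: if $f$ is its $(j,i)$ entry, then $\ell_f$ is $1$ on $P^\delta_{ij}$ and $0$ on the other basis elements of $H$. These entries have Gaussian growth, are entire in $(x,\lambda,\mu)$, and form a basis of the $K$-finite eigenfunctions. Moreover $\Theta^\delta_{\lambda,\mu}(kz)=\Theta^\delta_{\lambda,\mu}(z)\delta(k)^{-1}$, and the isotypic expansion of $f\in E_{\lambda,\mu}$ is
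\begin{equation}\label{expansion}
f=\sum_\delta\operatorname{tr}\big(\ell_f(P^\delta)\Theta^\delta_{\lambda,\mu}\big).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{split}), the equivariant map $f\mapsto\ell_f|_H$ is injective on $E_{\lambda,\mu}$. Lemma \textbf{\ref{extension}} gives an eigenfunction with the prescribed values on $H_{\le N_\delta}$, and an isotypic projection of it is the required entry. Its Taylor coefficients are polynomials in $(\lambda,\mu)$ and the bounds are locally uniform, so it is entire. The remaining claims follow by comparing values on $H$.
\end{proof}

For trivial $\delta$ we obtain the spherical function, written $\phi_s$ when $\mu=\mu_s$.

\section{Generalized spherical functions and the Hecke-Bochner identity}

Let $\{e_\nu\}$ be an orthonormal basis of $V_\alpha$. Define, entry by entry,
\[
\Psi^\delta_\alpha(z)=\frac1{\dim V_\alpha}\sum_\nu\big\langle\W(P^\delta)e_\nu,\Pi(z)e_\nu\big\rangle,\qquad
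A^\delta_{jk}(s)=\mu_s\Big(\sum_i\overline{P^\delta_{ij}}\star P^\delta_{ik}\Big).
\]
Up to normalization, $\Psi^\delta_\alpha$ and $A^\delta(\alpha)$ are the generalized spherical function and the Gram matrix of \cite{Sa}. By Theorem \textbf{\ref{free}}, $\Psi^\delta_\alpha=P^\delta L^\delta_\alpha e^{-|z|^2/2}$ for a unique matrix $L^\delta_\alpha$ over $I$. Likewise, a function $F$ with $F(kz)=\delta(k)F(z)$ equals $P^\delta g$ at all principal points, with $g$ invariant.

\begin{thm}\label{HB}
\textup{(Hecke-Bochner identity)} Let $\delta\in\widehat K_M$ and $F=P^\delta g$, where $g$ is a $K$-invariant matrix valued function.

\textup{\textbf{(a)}} Let $F$ be integrable with compact support. For all $\lambda,\mu$ and all $f\in E_{\lambda,\mu}$,
\[
\int_{\C^n}f(z+\zeta)e^{2i\lambda\,\mathrm{Im}(z\cdot\bar\zeta)}F(\zeta)\,d\zeta=(\W(P^\delta)f)(z)\,\widehat F(\lambda,\mu),
\]
where $\widehat F(\lambda,\mu)=d(\delta)^{-1}\int\Theta^\delta_{\lambda,\mu}F$ is entire in $(\lambda,\mu)$.

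\textup{\textbf{(b)}} Let $F$ be in $L^1$ or in $L^2$. For every $\alpha\in\N^r$ the equation
\begin{equation}\label{normal}
A^\delta(\alpha)C=\int_{\C^n}(\Psi^\delta_\alpha)^*F\,dz=\int_{\C^n}(L^\delta_\alpha)^*\Upsilon_\delta\,g\,e^{-|z|^2/2}dz
\end{equation}
has a solution $C$, and for each solution $\mathcal{G}(F)=\W(P^\delta)C$ on $V_\alpha$.
\end{thm}

To describe $A^\delta$, let $U_\delta$ be the space of regular maps $u:V^\circ\to V_\delta$ with $u(bw)=\delta(b)u(w)$ for $b\in B$. Such a map is determined by its value at one point. For $m\in\N$, let $n_i(\delta,m)$ be the codimension in $U_\delta$ of the maps with a pole of order at most $m$ along $\{h_i=0\}$. Choose $\Gamma\subset W\times\{1,\dots,r\}$ so that every linear form $x\mapsto(\sigma x)_i$, $\sigma\in W$, is proportional to exactly one such form with $(\sigma,i)\in\Gamma$. These forms are Knop's pseudoroots \cite{Kn2}.

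\begin{thm}\label{det}
\textup{\textbf{(a)}} For all $\delta\in\widehat K$ we have $\dim U_\delta=l(\delta)$, and
\[
\operatorname{rank}A^\delta(\alpha)=\dim\{u\in U_\delta:h^\alpha u\text{ is a polynomial}\}.
\]
Also $n_i(\delta,m)=0$ for $m\ge N_\delta$.

\textup{\textbf{(b)}} There is $c_\delta\ne0$ such that, with $x=s+\rho$,
\[
\det A^\delta(s)=c_\delta\prod_{(\sigma,i)\in\Gamma}\prod_{m\ge0}\big((\sigma x)_i-\rho_i-m\big)^{n_i(\delta,m)}\big((\sigma x)_i+\rho_i+m\big)^{n_i(\check\delta,m)} .
\]
The matrix $A^\delta(s)^{-1}$ has at most a simple pole along each of these hyperplanes.
\end{thm}

\begin{rem}
\textbf{(i)} For $K=U(n)$ we have $r=1$, $\rho=n/2$ and $W=\{1\}$. If $P^\delta$ has bidegree $(p,q)$, the formula becomes
\[
A^\delta(s)=c\,s(s-1)\cdots(s-p+1)\,(s+n)\cdots(s+n+q-1).
\]
This accounts for the Gamma factors in Geller's identity, and for its vanishing when $p>\alpha$.

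\textbf{(ii)} Let $U(1)\times U(1)\times SU(2)$ act on pairs $w=(a,b)\in\C^2\oplus\C^2$. The cohomogeneity is three, while each summand has cohomogeneity one, so the action is not polar (see \cite{D}). Here $h=(a_1,b_1,\det(a,b))$ and $\rho=(\frac12,\frac12,\frac12)$, and $W$ is generated by $x\mapsto(-x_2,-x_1,x_1+x_2+x_3)$. For the type $\delta$ of the gradient $\partial/\partial a$ we get $l(\delta)=2$ and
\[
\det A^\delta(s)=c\,s_1(s_2+1)s_3(s_1+s_2+s_3+1).
\]
\end{rem}

Both theorems rest on the following observation.

\begin{lem}\label{maps}
The $K$-maps $V_\alpha\to V_\delta\otimes\Pol$ are exactly the operators $\W(P^\delta)c$, $c\in\C^{l(\delta)}$. Such an operator vanishes on $V_\alpha$ if and only if $A^\delta(\alpha)c=0$.
\end{lem}

\begin{proof}
A $K$-map $\Phi$ is the restriction of $\W(p_\Phi)$, where $p_\Phi$ is the covariant
\begin{equation}\label{symbol}
p_\Phi(z,\bar z)=\sum_\nu(\Phi e_\nu)(\bar z)\,\overline{e_\nu(\bar z)} .
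\end{equation}
Since $S=H\star I$, we have $p_\Phi=P^\delta\star q$ with $q\in I^{l(\delta)}$. Take $c=\mu_\alpha(q)$. The second claim follows from $\|\W(P^\delta c)v\|^2=c^*A^\delta(\alpha)c\,\|v\|^2$ for $v\in V_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \textbf{\ref{HB}}]
\textbf{(a)} By left invariance we may take $z=0$. Insert (\ref{expansion}) into $\int fF$ and average over $K$. By Schur's orthogonality relations only the term $\delta$ survives, and it equals $\ell_f(P^\delta)\widehat F(\lambda,\mu)$.

\textbf{(b)} Each column of $\mathcal{G}(F)$ is a $K$-map from $V_\alpha$ to $V_\delta$ tensored with the Fock space. Its homogeneous components are $K$-maps into $V_\delta\otimes\Pol$. By Lemma \textbf{\ref{maps}} these lie in a finite dimensional space, so only finitely many are non-zero. Hence $\mathcal{G}(F)=\W(P^\delta)C$ on $V_\alpha$ for some $C$. Taking inner products with the columns of $\W(P^\delta)$ gives (\ref{normal}). By the same lemma, all solutions of (\ref{normal}) give the same operator.
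\end{proof}

Define linear maps $\C^{l(\delta)}\to U_\delta$, polynomial in $s$, by
\[
Q^\delta(s)c=h^{-s}\W(P^\delta c)h^s,\qquad (Q_0^\delta(s)c)(w)=P^\delta(y(s,w))c .
\]
If the $j$th column of $P^\delta$ has bidegree $(a_j,b_j)$, then the $j$th column of $Q^\delta(s)$ has degree at most $a_j$ in $s$, and its part of degree $a_j$ is the $j$th column of $Q^\delta_0(s)$. As a function of $w$, it is homogeneous of degree $b_j-a_j$ and has poles of order at most $a_j$.

\begin{proof}[Proof of Theorem \textbf{\ref{det}} \textbf{(a)}]
If $u\in U_\delta$ and $h^\alpha u$ is a polynomial, then $h^\alpha u$ is a highest weight vector in $V_\delta\otimes\Pol$ with the weight of $h^\alpha$. So it is the image of $h^\alpha$ under a $K$-map. By Lemma \textbf{\ref{maps}}, the range of $Q^\delta(\alpha)$ consists exactly of these $u$, and its kernel is that of $A^\delta(\alpha)$. This gives the rank.

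By (\ref{star}), the leading form of $\det A^\delta(s)$ is
\[
\Delta(s)=\det\Upsilon_\delta(y(s,w)),
\]
which is non-zero because $\tilde\gamma$ is onto. So $Q^\delta(\alpha)$ is bijective for generic $\alpha$ with large coordinates. The other two claims follow.
\end{proof}

For part \textbf{(b)} we must locate the zeros of $\Delta$. From the definition of $\Upsilon_\delta$,
\begin{equation}\label{Delta}
\Delta(s)=c\,\det Q_0^\delta(s)\,\det Q_0^{\check\delta}(s),\qquad c\ne0.
\end{equation}
The first of the three lemmas below is a standard property of the moment map. We write $\R_+=[0,\infty)$.

\begin{lem}\label{cone}
$\gamma(\C^n)\subset\tilde\gamma(\R_+^r)$.
\end{lem}

\begin{proof}
Let $\omega\in\C^n$, and consider the non-negative invariant operator
\[
\sum_j\big(t^{-2d_j}\W(\gamma_j)-\gamma_j(\omega)\big)^2 .
\]
The expectation of $\W(p)$ in the normalized vector $e^{t\omega\cdot w}$ is $p(t\omega)$. So by (\ref{star}) our operator has expectation $O(t^{-2})$ as $t\to\infty$. Hence there are $\alpha(t)\in\N^r$ with $t^{-2d_j}\mu_{\alpha(t)}(\gamma_j)\to\gamma_j(\omega)$ for all $j$. Since $\mu_\alpha(z\cdot\bar z)=\deg h^\alpha$, the vectors $\alpha(t)/t^2$ are bounded. Any limit point $s$ satisfies $\tilde\gamma(s)=\gamma(\omega)$.
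\end{proof}

\begin{lem}\label{bounded}
Let $s^0\in\R^r_+$ have at most one zero coordinate. If $s^k\to s^0$ and the sequence $y(s^k,w^k)$ is bounded, then $s^k_j/h_j(w^k)$ is bounded for every $j$.
\end{lem}

\begin{proof}
We may assume that $y(s^k,w^k)\to(\xi,w)$. By curve selection there is a holomorphic arc $(s(t),\xi(t),w(t))$ through $(s^0,\xi,w)$ such that $w(t)\in V^\circ$ and $\xi(t)=d\log h^{s(t)}(w(t))$ for $t\ne0$. The function
\[
\xi(t)\cdot w'(t)=\sum_js_j(t)\frac{d}{dt}\log h_j(w(t))
\]
is holomorphic, so its residue $\sum_js_j^0\operatorname{ord}_{t=0}h_j(w(t))$ is zero. Therefore $h_j(w)\ne0$ whenever $s_j^0>0$. It remains to treat an index $i$ with $s^0_i=0$ and $h_i(w)=0$. In that case $s_i^k\,dh_i(w^k)/h_i(w^k)$ is bounded, and $dh_i(w)\ne0$ by Lemma \textbf{\ref{smooth}}.
\end{proof}

\begin{lem}\label{order}
Let $s^0\in\R_+^r$, and suppose that the fibre of $\gamma$ over $\tilde\gamma(s^0)$ is reduced. If no coordinate of $s^0$ vanishes, then $\det Q_0^\delta(s^0)\neq0$. If only $s^0_i$ vanishes, then $\det Q_0^\delta$ vanishes at $s^0$ to order at most $e_i(\delta)=\sum_mn_i(\delta,m)$.
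\end{lem}

\begin{proof}
Choose a line $s(\tau)=s^0+\tau v$, with all $v_j\ne0$, such that $\tilde\gamma(s(\tau))\in\Omega$ for small $\tau\ne0$. Let $u\in U_\delta$. In the first case put $m=0$. In the second, let $m\in\N$ bound the order of the pole of $u$ along $\{h_i=0\}$. We claim that the rational function
\[
c(\tau)=\tau^mQ_0^\delta(s(\tau))^{-1}u
\]
is regular at $0$. If not, $\tau^ac(\tau)\to c_0\ne0$ for some $a\ge1$.

Let $y$ be any point of the fibre over $\tilde\gamma(s^0)$. As $\gamma$ is open, there are non-zero $\tau_k\to0$ and $y^k\to y$ with $\gamma(y^k)=\tilde\gamma(s(\tau_k))$. These fibres are single orbits and $K_\C=KB$. Hence $y^k\in K\cdot y(s(\tau_k),w^k)$ for some $w^k\in V^\circ$. By Lemma \textbf{\ref{bounded}},
\[
|P^\delta(y^k)c(\tau_k)|=|\tau_k^mu(w^k)|
\]
is bounded, so $P^\delta(y)c_0=0$. Thus a non-zero harmonic covariant vanishes on a reduced fibre, contrary to Theorem \textbf{\ref{free}}. This proves the claim. Apply it to a basis of $U_\delta$, adapted in the second case to the filtration by pole order, and take the determinant.
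\end{proof}

\begin{proof}[Proof of Theorem \textbf{\ref{det}} \textbf{(b)}]
We first bound the degree. Regard $\det\Upsilon_\delta$ as a polynomial on $\C^r$, and let $Z$ be a component of its zero set. By Lemmas \textbf{\ref{reduced}} and \textbf{\ref{cone}}, some component $Z'$ of $\tilde\gamma^{-1}(Z)$ meets $\R^r_+$ in a Zariski dense set. Suppose $Z'$ is not a coordinate hyperplane. Then it contains a point with positive coordinates whose fibre is reduced, and this contradicts Lemma \textbf{\ref{order}} and (\ref{Delta}).

Since $W$ permutes the components of $\tilde\gamma^{-1}(Z)$ transitively, $\Delta$ vanishes only on the hyperplanes $(\sigma s)_i=0$. If it vanishes on $s_i=0$, then Lemmas \textbf{\ref{reduced}} and \textbf{\ref{order}} bound the order there by $e_i(\delta)+e_i(\check\delta)$. As $\Delta$ is $W$-invariant,
\begin{equation}\label{degbound}
\deg\det A^\delta\le\sum_{(\sigma,i)\in\Gamma}\big(e_i(\delta)+e_i(\check\delta)\big).
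\end{equation}

Next we exhibit zeros. By part \textbf{(a)}, $A^\delta(\alpha)$ has corank $n_i(\delta,m)$ when $\alpha_i=m$ and the other coordinates are large. These points are Zariski dense in the hyperplane $x_i=\rho_i+m$. So the corank is at least $n_i(\delta,m)$ on all of it.

A harmonic $P$ is killed by $\partial_z\cdot\partial_{\bar z}$, so its normal and antinormal orderings agree. If it has bidegree $(a,b)$, the transpose of $\W(P)$ is therefore $(-1)^a\W(P)$. Theorem \textbf{\ref{HC}} now gives
\[
A^\delta_{jk}(-s-2\rho)=(-1)^{b_j+a_k}A^{\check\delta}_{kj}(s).
\]
Hence the corank is at least $n_i(\check\delta,m)$ on $x_i=-\rho_i-m$. The entries of $A^\delta$ are $W$-invariant functions of $x$, so both statements hold with $(\sigma x)_i$ in place of $x_i$.

Because $\rho_i>0$, the hyperplanes so obtained for $(\sigma,i)\in\Gamma$ are all distinct. Thus the product in the theorem divides $\det A^\delta$, and by (\ref{degbound}) the quotient is constant. Along each hyperplane the order of the determinant equals the generic corank. The Smith normal form over the local ring of the hyperplane then shows that the inverse has at most a simple pole.
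\end{proof}

\section{$K$-finite eigenfunctions}

Proposition \textbf{\ref{theta}} lists all $K$-finite eigenfunctions. Those considered in \cite{Sa} are derivatives of the spherical function, and we now decide when this is true of all of them. Let $\theta(p)$ be the right invariant operator which agrees with $\W(p)$ at the origin. It preserves $E_s$, and $\ell_{\theta(p)f}(q)=\ell_f(p\star q)$.

\begin{defn}
The \emph{resonant hyperplanes} are the sets
\[
\{s:(\sigma(s+\rho))_i=\pm(\rho_i+m)\},\qquad\sigma\in W,\quad1\le i\le r,\quad m\in\N.
\]
A point $s$ is \emph{non-resonant} if it lies on none of them.
\end{defn}

\begin{thm}\label{irr}
For $s\in\C^r$ the following are equivalent.
\begin{itemize}
\item[\textbf{(a)}] $s$ is non-resonant.
\item[\textbf{(b)}] Every $K$-finite $f\in E_s$ equals $\theta(P)\phi_s$ for some $P\in H$.
\item[\textbf{(c)}] $E_s$ is a topologically irreducible representation of $K\ltimes\Hn$.
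\end{itemize}
\end{thm}

\begin{proof}
Taking $V_\delta=V_\alpha$, the space $U_\delta$ contains the map
\begin{equation}\label{special}
w\mapsto h^\alpha(w)^{-1}h^\alpha ,
\end{equation}
whose pole along $\{h_i=0\}$ has order $\alpha_i$. Any given pair $(\sigma,i)$ may be included in $\Gamma$. So by Theorem \textbf{\ref{det}}, \textbf{(a)} holds exactly when all the $A^\delta(s)$ are invertible.

The functional $\ell_{\phi_s}$ is $\mu_s$ composed with averaging over $K$. Hence
\[
\ell_{\phi_s}\big(\overline{P^\delta_{ij}}\star P^\delta_{i'k}\big)=\delta_{ii'}A^\delta_{jk}(s)/d(\delta),
\]
and Proposition \textbf{\ref{theta}} shows that \textbf{(a)} and \textbf{(b)} are equivalent. Also $\theta(S)\phi_s=\theta(H)\phi_s$, since $S=I\star H$. As $\phi_s$ is analytic, the Hahn-Banach theorem shows that the closure of this space is the closed span of the translates of $\phi_s$. The isotypic components of $E_s$ are finite dimensional, so \textbf{(b)} says that $\phi_s$ is cyclic.

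Finally, every non-zero closed invariant subspace contains $\phi_s$: translate an element so that it does not vanish at $0$, and average over $K$. Hence \textbf{(b)} and \textbf{(c)} are equivalent.
\end{proof}

The points $\alpha\in\N^r$ are resonant. The next proposition identifies the subspace of $E_\alpha$ singled out by the growth condition of \cite{T,Sa}. It extends Theorems 8.1 and 10.11 of \cite{Sa} to every $K$. We use the Fock pairing between functions of exponential type and entire functions.

\begin{prop}
Let $0\ne f\in E_{1/2,\mu}$. Every $K$-isotypic component of $f$ lies in some $e^{(1/2-\epsilon)|z|^2}L^p(\C^n)$, with $\epsilon>0$ and $1\le p\le\infty$, if and only if $\mu=\mu_\alpha$ for some $\alpha\in\N^r$ and
\[
f(z)=\sum_\nu\langle\Pi(z)e_\nu,\varphi_\nu\rangle
\]
with entire functions $\varphi_\nu$ on $V$. The $\varphi_\nu$ are unique.
\end{prop}

\begin{proof}
Apply the proof of Lemma \textbf{\ref{entire}} to each isotypic component, and put $m=\mu(z\cdot\bar z)$. By (\ref{rec}), $u_{pq}(t)={}_1F_1(q-m;n+p+q;t)$. This grows like $e^t$ times a power of $t$ unless $m-q\in\N$, in which case it is a polynomial of degree $m-q$. So the growth condition forces $m\in\N$, and $\tilde f$ has degree at most $m$ in $\bar z$.

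By (\ref{ell}), $\ell_f$ then factors through the surjection $p\mapsto\W(p)$ of $S$ onto
\[
\operatorname{Hom}(\Pol_{\le m},\Pol)=\bigoplus_{\deg h^\alpha\le m}\operatorname{Hom}(V_\alpha,\Pol).
\]
As it vanishes on $J_\mu$, it is supported on a single summand, and $\mu=\mu_\alpha$. Thus $\ell_f(p)=\sum_\nu\langle\W(p)e_\nu,\varphi_\nu\rangle$ for unique formal series $\varphi_\nu$. Writing $^\#$ for conjugation of coefficients, we have $\varphi_\nu^\#(-z)=e_\nu^\#(\partial_{\bar z})\tilde f|_{\bar z=0}$, so $\varphi_\nu$ is entire.

Conversely, truncating the $\varphi_\nu$ exhibits $f$ as a limit of Schwartz eigenfunctions. The isotypic subspaces of $E_\alpha$ are finite dimensional, so each component of $f$ is a Schwartz function.
\end{proof}

\section{Integral representations of eigenfunctions}

Fix a principal orbit $O\cong K/M$ in $\C^n$. Let $\operatorname{Exp}(X)$ be the space of entire functions of exponential type, with its usual inductive limit topology. An \emph{entire functional on $O$} is a continuous linear functional on $\operatorname{Exp}(X)$ which annihilates the functions vanishing on $O$. We write its action as an integral over $O$. Consider the plane waves $\epsilon_\omega(z)=e^{\bar z\cdot\omega-z\cdot\bar\omega}$, $\omega\in O$. They belong to $E_{0,\mu^0}$, where $\mu^0=\gamma(O)$.

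\begin{thm}\label{all}
Let $\lambda\in\C$ and $\mu\in\C^r$ be arbitrary. There is a kernel $e_{\lambda,\mu}$ on $\C^n\times O$, with $e_{\lambda,\mu}(kz,k\omega)=e_{\lambda,\mu}(z,\omega)$ and $e_{\lambda,\mu}(z,\cdot)\in\operatorname{Exp}(X)|_O$, such that
\[
T\longmapsto f(z)=\int_Oe_{\lambda,\mu}(z,\omega)\,dT(\omega)
\]
is a bijection from the entire functionals on $O$ onto $E_{\lambda,\mu}$. For $(\lambda,\mu)=(0,\mu^0)$ the kernel is the plane wave.
\end{thm}

The kernel is built by matching orthogonal expansions, in the spirit of \cite{T}. Let $\|\cdot\|_R$ be the $L^2$ norm on the ball of radius $R$ in $X$. By Lemma \textbf{\ref{entire}} these norms define the topology of $E_{\lambda,\mu}$. Note that $E_{0,0}$ consists of the entire functions $\sum P_m$ with $P_m\in H_m$.

\begin{prop}\label{iso}
For $P\in H_m$, there is a unique element $\mathcal{V}P$ of least norm $\|\cdot\|_1$ among the $f\in E_{\lambda,\mu}$ with $f=P+O(|x|^{m+1})$. The map $\mathcal{V}=\mathcal{V}_{\lambda,\mu}$ extends to a $K$-equivariant topological isomorphism $E_{0,0}\to E_{\lambda,\mu}$.
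\end{prop}

\begin{proof}
The leading forms of $J_\mu$ span $J$. So the lowest Taylor term of an eigenfunction is harmonic. For the same reason, the functional $p\mapsto p(\partial_{\bar z},-\partial_z)P(0)$ vanishes on $J_\mu\cap S_{\le m}$. Lemma \textbf{\ref{extension}} therefore gives an eigenfunction $f=P+O(|x|^{m+1})$ with $\|f\|_1\le C^{m+1}\|P\|_1$.

Projection onto the $K$-types occurring in $H_m$ preserves this expansion and increases none of the norms. Its range in $E_{\lambda,\mu}$ is finite dimensional. So $\mathcal{V}P$ exists and is unique. It is linear and equivariant in $P$, and it is orthogonal to every eigenfunction that is $O(|x|^{m+1})$.

By Lemma \textbf{\ref{degrees}}, an eigenfunction with these $K$-types is determined by its Taylor polynomial of some degree $N\le Cm$. Apply Lemma \textbf{\ref{extension}} to the restriction of $\ell_{\mathcal{V}P}$ to $S_{\le N}$, using Cauchy's estimates, and project again. The result is $\mathcal{V}P$ itself, so
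\[
\|\mathcal{V}P\|_R\le C_R^{\,m+1}\|P\|_1 .
\]
Hence $\mathcal{V}$ extends continuously to $E_{0,0}$. The extension is injective, because it preserves lowest Taylor terms.

Given $f\in E_{\lambda,\mu}$, choose $P_m\in H_m$ successively so that $f-\sum_{k\le m}\mathcal{V}P_k=O(|x|^{m+1})$. By orthogonality, $\|\mathcal{V}P_m\|_1^2=\langle f,\mathcal{V}P_m\rangle_1$. Homogeneous polynomials of different degrees are orthogonal on a complex ball, so only the Taylor terms of $f$ of degree at least $m$ contribute. Thus
\[
\|P_m\|_1\le\|\mathcal{V}P_m\|_1\le R^{-m}\|f\|_R\qquad(R\ge1).
\]
So $\sum P_m$ is entire and depends continuously on $f$. Its image has the same Taylor series as $f$.
\end{proof}

\begin{proof}[Proof of Theorem \textbf{\ref{all}}]
By Fourier-Borel duality (\cite{Tr}, Chapter 22) and reflexivity, the pairing $\langle f,\Phi\rangle=\Phi(\partial_{\bar z},-\partial_z)f(0)$ makes each of $\mathcal{O}(X)$ and $\operatorname{Exp}(X)$ the dual of the other. We have $\langle\epsilon_\omega,\Phi\rangle=\Phi(\omega)$. By the bipolar theorem, the entire functionals on $O$ correspond to the closed span of the $\epsilon_\omega$, $\omega\in O$.

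This closed span is $E_{0,\mu^0}$. Indeed, it contains $f=\int_O\epsilon_\omega Y(\omega)\,d\omega$ for each $K$-finite $Y$, and $\ell_f(P)=\int_OPY$ is then an arbitrary $K$-finite functional on $H$. So it contains all $K$-finite eigenfunctions, and these are dense.

Put $\mathcal{T}=\mathcal{V}_{\lambda,\mu}\mathcal{V}_{0,\mu^0}^{-1}$ and $e_{\lambda,\mu}(z,\omega)=(\mathcal{T}\epsilon_\omega)(z)$. For fixed $z$, the Hahn-Banach theorem gives $\Phi_z\in\operatorname{Exp}(X)$ with $(\mathcal{T}f)(z)=\langle f,\Phi_z\rangle$ on $E_{0,\mu^0}$. Its restriction to $O$ is $e_{\lambda,\mu}(z,\cdot)$. If $T$ corresponds to $f\in E_{0,\mu^0}$, the transform of $T$ is therefore $\mathcal{T}f$. Since $\mathcal{T}$ is bijective, the theorem follows.
\end{proof}

We now construct the explicit kernel. Take a generic $s^*$ with positive coordinates, and let $w_0$ be a maximum point of $|h^{s^*}(w)|^2e^{-|w|^2}$. Then $y(s^*,w_0)=(\bar w_0,w_0)$ is a principal point of $\C^n$, and we let $M$ be its stabilizer. As $Q^\delta_0(s^*)$ is invertible, $u\mapsto u(w_0)$ maps $U_\delta$ bijectively onto $V_\delta^M$. By (\ref{special}), $M$ fixes each $h_j$. Normalize so that $h_j(w_0)=1$, and define
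\[
\mathcal{K}_s(z)=\frac{e^{-z\cdot\bar z/2}}{\pi i}\int_{t_0-i\infty}^{t_0+i\infty}e^{t^2-t\,z\cdot w_0}\prod_{j=1}^rh_j\Big(w_0+\frac{\bar z}{t}\Big)^{s_j}\frac{dt}{\sqrt t}.
\]
Here we use principal branches, and $t_0\ge C(1+|\bar z|)$ with $C$ large. The integral does not depend on $t_0$. So $\mathcal{K}_s$ is entire on $X$ and in $s$, is $M$-invariant, and is $O(e^{C|x|^2})$ on $X$. An \emph{analytic functional} will mean a continuous linear functional on $\mathcal{O}(K_\C/M_\C)$.

\begin{thm}\label{explicit}
\textup{\textbf{(a)}} If $s$ is non-resonant, then
\[
T\longmapsto f(z)=\int_{K/M}\mathcal{K}_s(k^{-1}z)\,dT(k)
\]
is a bijection from the analytic functionals onto the elements of $E_s$ of Gaussian growth.

\textup{\textbf{(b)}} Let $s$ be arbitrary, and let $a_0$ be the number of resonant hyperplanes through it. Let $\partial_v$ be the derivative in $s$ along a vector $v$ parallel to no resonant hyperplane. Then every $f\in E_s$ of Gaussian growth has the form
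\[
f(z)=\sum_{a=0}^{a_0}\int_{K/M}\partial_v^a\mathcal{K}_s(k^{-1}z)\,dT_a(k)
\]
with analytic functionals $T_a$.
\end{thm}

For $p\in S$, let $q_s(p)$ be the function on $K/M$ whose value at $k$ is $\ell_{\mathcal{K}_s\circ k^{-1}}(p)$. Suppose $p$ has bidegree $(d,d+j)$. By (\ref{ell}) and Hankel's formula for $1/\Gamma$,
\[
\ell_{\mathcal{K}_s}(p)=\eta_j\,(h^{-s}\W(p)h^s)(w_0),\qquad \eta_j=1/\Gamma(\tfrac34-\tfrac j2)\ne0 .
\]
Multiplication by $I$ does not change $j$, so $\mathcal{K}_s\in E_s$. Let $\eta$ be the operator on $U_\delta$ which multiplies the maps homogeneous of degree $j$ by $\eta_j$. Then
\[
q_s(P^\delta c)(k)=\delta(k)\,\big(\eta Q^\delta(s)c\big)(w_0).
\]
Also $A^\delta(s)=R^\delta(s)Q^\delta(s)$, where $R^\delta(s)u=h^{-s}\W(P^\delta)^*(h^su)$. This last expression is $B$-invariant, hence a constant vector, and it is polynomial in $s$.

So for non-resonant $s$ every $Q^\delta(s)$ is invertible, and $q_s$ maps $H$ bijectively onto the $K$-finite functions on $K/M$. Put $p_s=\kappa_{\mu_s}\circ(q_s|_H)^{-1}$. For fixed $Y$ the polynomial $p_s(Y)$ is rational in $s$, and
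\begin{equation}\label{inverse}
p_s\circ q_s=\kappa_{\mu_s}.
\end{equation}
The main point is the following estimate. It is proved at lattice points, and carried to other points by the determinant formula.

\begin{lem}\label{key}
Let $s,v,a_0$ be as in Theorem \textbf{\ref{explicit}} \textup{\textbf{(b)}}. There are $\varepsilon,C>0$ with the following property. Let $Y$ be a function on $K/M$ which is a combination of matrix coefficients of $\delta$, and let $N=\max(1,N_\delta)$. Then $\tau^{a_0}p_{s+\tau v}(Y)$ is holomorphic for $|\tau|\le\varepsilon$, and
\[
|p_{s+\tau v}(Y)|_{\sqrt N}\le C^N\|Y\|_2\qquad(|\tau|=\varepsilon).
\]
\end{lem}

\begin{proof}
Let $\|Y\|_2=1$, and for $\zeta\in\C^r$ put
\[
b(\zeta)=\prod_{(\sigma,i)\in\Gamma}\prod_{m<N}\Big((\sigma(\zeta+\rho))_i^2-(\rho_i+m)^2\Big).
\]
By Theorem \textbf{\ref{det}}, $b\,(Q^\delta)^{-1}=b\,(A^\delta)^{-1}R^\delta$ is a polynomial. Since $\det Q^\delta_0\ne0$, Cramer's rule shows that the entries of $(Q^\delta)^{-1}$ have degree at most $0$. Hence $b(\zeta)p_\zeta(Y)$ is a polynomial in $\zeta$ of degree at most $C_1N$, for a fixed integer $C_1$. This gives the holomorphy.

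We claim that
\begin{equation}\label{lattice}
|p_\alpha(Y)|_{\sqrt N}\le C^N\qquad\text{for }\alpha\in\{N,\dots,(C_1+1)N\}^r .
\end{equation}
At these points $Q^\delta(\alpha)$ is onto, hence invertible. By Schur orthogonality, $Y$ is a sum of $d(\delta)\le C^N$ coordinates of maps $k\mapsto\delta(k)u(w_0)$, with $u\in U_\delta$ and $|u(w_0)|\le C^N$. By $B$-equivariance and Lemma \textbf{\ref{degrees}}, $|u|\le C^N$ on a fixed neighbourhood of $w_0$. So $h^\alpha u$, a polynomial of degree at most $CN$, has coefficient norm at most $C^N$. The same holds for its homogeneous parts. We may therefore assume that $u$ is homogeneous of some degree $j$, where $|j|\le N$.

In degree at most $CN$, the Fock norm and $|\cdot|_{\sqrt N}$ agree up to factors $C^N$. Also $|h^\alpha|\ge C^{-N}$, because $h^\alpha(w_0)=1$. The $K$-map $\Phi$ with $\Phi h^\alpha=h^\alpha u$ is a multiple of an isometry, so its norm is at most $C^NN^{j/2}$. Its symbol (\ref{symbol}) has degree at most $CN$ and satisfies
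\[
|p_\Phi|_{\sqrt N}\le C^NN^{j/2},\qquad q_\alpha(p_\Phi)(k)=\eta_j\,\delta(k)u(w_0).
\]
By Stirling's formula, $|\eta_j|\ge C^{-N}N^{j/2}$. Since $|\mu_\alpha|\le CN$, Lemma \textbf{\ref{division}} with $T=C\sqrt N$ gives $|\kappa_{\mu_\alpha}(p_\Phi/\eta_j)|_{\sqrt N}\le C^N$. The identity (\ref{inverse}) holds at $\alpha$ on this isotypic component, so (\ref{lattice}) follows.

On the grid in (\ref{lattice}) we have $|b|\le(CN)^{2|\Gamma|N}$. Interpolate $b(\zeta)p_\zeta(Y)$ from the grid, one variable at a time. The Lagrange basis polynomials for $C_1N+1$ consecutive integers are at most $C^N$ at distance $O(N)$ from them. Hence
\[
|b(\zeta)p_\zeta(Y)|_{\sqrt N}\le C^NN^{2|\Gamma|N}
\]
for $\zeta$ near $s$. Choose $\varepsilon$ so that $s+\tau v$ is non-resonant for $0<|\tau|\le\varepsilon$. On $|\tau|=\varepsilon$ the factor of $b$ with index $m$ has modulus at least $c(1+m)^2$. Thus $|b|\ge C^{-N}(N!)^{2|\Gamma|}$ there, and the lemma follows from $N^N\le e^NN!$.
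\end{proof}

\begin{proof}[Proof of Theorem \textbf{\ref{explicit}}]
Let $f\in E_s$ have Gaussian growth. By Lemma \textbf{\ref{entire}} it has Gaussian growth on $X$. Cauchy's estimates with radius $\sqrt N$ give $|\ell_f(p)|\le C^N|p|_{\sqrt N}$ on $S_{\le N}$. For $K$-finite $Y$, define $a!\,T_a(Y)$ to be the coefficient of $\tau^{-a}$ in the Laurent series of $\ell_f(p_{s+\tau v}(Y))$. By Lemmas \textbf{\ref{key}} and \textbf{\ref{degrees}},
\[
|T_a(Y)|\le C^{|\delta|+1}\|Y\|_2
\]
when $Y$ is a combination of matrix coefficients of $\delta$. The Fourier components of a holomorphic function on $K_\C$ decay faster than any exponential in $|\delta|$, with bounds given by its suprema on compact sets. So $T_a$ extends to an analytic functional.

Now apply $\ell_f$ to (\ref{inverse}) at $s+\tau v$, and take the constant term in $\tau$. We get
\[
\sum_{a=0}^{a_0}T_a\big(\partial_v^aq_s(p)\big)=\ell_f(\kappa_{\mu_s}p)=\ell_f(p)\qquad(p\in S).
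\]
So the two sides of the formula in \textbf{(b)} have the same Taylor series. This proves \textbf{(b)}, and with $a_0=0$ it proves the surjectivity in \textbf{(a)}.

An analytic functional $T$ is carried by a compact set, so its transform $f$ lies in $E_s$ and has Gaussian growth. Moreover $\ell_f=T\circ q_s$. If $s$ is non-resonant, the range of $q_s$ is the dense space of $K$-finite functions, so $f$ determines $T$.
\end{proof}

\end{document}
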